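\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\cub}{cub}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\sgn}{sgn}

\title{Cube number and arc index of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cube number of any link is at most twice the arc index, and that right-handed
$(k,k)$-torus links attain this bound up to an additive constant. For their mirror images, the ratio of the
two invariants tends to~$3/2$. We also give a family of knots whose cube number
exceeds the arc index by a fixed proportion.
\end{abstract}

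\maketitle

\section*{Introduction}
It is proved by S.\,Baldridge and A.\,Lowrance~\cite{BL} that every link has a cube diagram.
This is a polygonal representative in the cubic lattice whose three coordinate projections
are all rectangular diagrams (also called grid diagrams). The smallest size
of a cube diagram of a link is known as the cube number. It is bounded from below by the smallest size
of a rectangular diagram, which is the arc index of P.\,Cromwell~\cite{Cr}.

A rectangular diagram need not be a projection of a cube diagram, and the construction
of~\cite{BL} enlarges the diagram to remove the obstacles one at a time. This raises
the question of how much larger than the arc index the cube number can be.

Cube diagrams of small knots are studied in~\cite{BM}. B.\,McCarty~\cite{Mc1}
found by a computer search that the two invariants do not always agree, and that the cube number can tell
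a knot from its mirror image. In particular, the two trefoils have cube numbers~$5$ and~$7$.
In~\cite{Mc2}, a Legendrian version of the cube number is shown to distinguish infinitely many pairs
of Legendrian torus knots. To our knowledge, it has remained unknown whether the difference
of the cube number and the arc index is bounded, and also whether their ratio is.

Below we show that the least upper bound of the ratio, taken over all links, is exactly two.
The upper estimate comes from a short construction. The main result of the paper is a computation,
up to an additive constant, of the cube numbers of the $(k,\pm k)$-torus links, which implies that
this estimate is optimal. We also prove that the difference of the two invariants
grows linearly for a family of torus knots. The optimal ratio for knots alone is not determined here.

\section{Preliminaries}

\begin{defi}
\emph{A rectangular diagram} is a planar link diagram composed of horizontal and vertical straight line segments,
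called \emph{edges}, such that no two edges are collinear, and the vertical edge is the overpass at every crossing.
The number of vertical edges is called \emph{the size} of the diagram. \emph{The arc index}~$\alpha(L)$ of a link~$L$
is the smallest size of a rectangular diagram of~$L$.
\end{defi}

For~$p,q\geqslant2$, we denote by~$T_{p,q}$ the right-handed $(p,q)$-torus link, and by~$T_{p,-q}$ its mirror image.
The link~$T_{k,k}$ has~$k$ components, which can be oriented so that all linking numbers are equal to~$1$.
The boundaries of the squares~$[t,t+1]^2$, for $k$ distinct values of~$t\in(0,1)$, form the standard rectangular diagram
of~$T_{k,-k}$. Every component requires two vertical edges, so we have~$\alpha(T_{k,\pm k})=2k$.
For coprime~$p$ and~$q$, it is known that~$\alpha(T_{p,q})=p+q$, see~\cite{Ma}.

Let~$R$ be an oriented rectangular diagram of size~$n$ of a knot~$K$. The union of~$R$ with its translate by a small
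vector~$(\eta,\eta)$, $\eta>0$, is a rectangular diagram of a two-component link. We denote the linking number
of this link by~$\tb(R)$. It is the Thurston--Bennequin number of a Legendrian knot of type~$K$,
and~$-n-\tb(R)$ is the Thurston--Bennequin number of a Legendrian knot of the mirror type, see~\cite{Ma,DP}.
By~\cite{EH}, the Thurston--Bennequin number of a Legendrian knot of type~$T_{p,-q}$ is at most~$-pq$. Therefore,
\begin{equation}\label{tb-eq}
\tb(R)\geqslant pq-n\quad\text{if $R$ represents the knot $T_{p,q}$}.
\end{equation}

The coordinate axes~$x,y,z$ of~$\mathbb R^3$ are numbered by the residues~$1,2,3$ modulo three.
The sign~$\equiv$ always stands for congruence modulo three.

\section{Definition of a cube diagram and the main result}

By \emph{a cycle of size}~$m\geqslant2$ we mean a family of real numbers~$u=(u_i)$, $i\in\mathbb Z/3m\mathbb Z$, in which~$u_i$
is regarded as a coordinate on the $i$th axis, and coordinates on the same axis are distinct.
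We identify~$u$ with the oriented closed polygon whose $i$th vertex has coordinates~$u_{i-2},u_{i-1},u_i$ on the respective axes.
Thus, \emph{the $i$th edge} of~$u$ is parallel to the $i$th axis and runs from~$u_{i-3}$ to~$u_i$, while the other two coordinates
remain equal to~$u_{i-2}$ and~$u_{i-1}$. According to their direction, we speak of $x$-, $y$-, and $z$-edges.
Shifting the indices by a multiple of three does not change the polygon.

Two non-parallel edges are said to \emph{cross} if their projections along the remaining axis have a common interior point.

\begin{defi}\label{cube-def}
\emph{A cube diagram} is a finite collection of cycles in which all coordinates on any one axis are distinct, and
the following \emph{crossing conditions} hold:
\begin{enumerate}
\item if an $x$-edge crosses a $y$-edge, then the former has the smaller $z$-coordinate;
\item if a $y$-edge crosses a $z$-edge, then the former has the smaller $x$-coordinate;
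\item if a $z$-edge crosses an $x$-edge, then the former has the smaller $y$-coordinate.
\end{enumerate}
\emph{The size} of a cube diagram is the sum of the sizes of its cycles.
\end{defi}

Only the order of the coordinates on each axis matters. Replacing them by $1,\ldots,n$, where~$n$ is the size, one recovers
the lattice polygons of~\cite{BL}. The cycles of a cube diagram are simple and pairwise disjoint, so they form a link.
\emph{The cube number}~$\cub(L)$ is the smallest size of a cube diagram isotopic to~$L$ as an unoriented link.

The projection to the plane of the axes~$a$ and~$a+1$, in which the axis~$a$ is viewed as horizontal, will be called \emph{the $a$th projection}.
The crossing conditions say that each of the three projections of a cube diagram is a rectangular diagram of the same link.

\begin{prop}\label{upper-prop}
For any link~$L$, we have~$\alpha(L)\leqslant\cub(L)\leqslant2\alpha(L)$.
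\end{prop}

\begin{proof}
The projections of a cube diagram have the same size as the diagram itself, which gives the first inequality.

For the second one, we modify the usual way of turning a rectangular diagram into a lattice polygon (compare~\cite{HNO}).
Let~$R$ be an oriented rectangular diagram of~$L$ of size~$n$ with vertices in~$\{1,\ldots,n\}^2$, and let~$\eta=1/2$.
Replace every pair of successive edges~$(i',j)\to(i,j)\to(i,j')$ of~$R$ by the path
\begin{multline*}
(i',j,j-n-1)\to(i-\eta,j,j-n-1)\to(i-\eta,j+\eta,j-n-1)\\
\to(i-\eta,j+\eta,i)\to(i,j+\eta,i)\to(i,j',i)\to(i,j',j'-n-1).
\end{multline*}
These paths form cycles of total size~$2n$ with distinct coordinates on each axis. Letting~$\eta$ tend to zero,
we deform them into a polygonal link lying over~$R$ in which all $y$-edges are higher than all $x$-edges.
So, they represent~$L$.

An edge of length~$\eta$ crosses no other edge, since no coordinate lies strictly between those of its ends.
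The remaining $x$-edges have negative $z$-coordinates, and the remaining $y$-edges have positive ones.
This gives the first crossing condition.

Each $z$-edge comes from a vertex~$(i,j)$ of~$R$. On this edge, we have $x\geqslant i-\eta$, $y\leqslant j+\eta$, and~$j-n-1\leqslant z\leqslant i$.
If it crosses the $y$-edge with~$x=z=i_0$, then~$i_0<i$, and hence~$i_0<i-\eta$.
If it crosses the $x$-edge with~$y=j_0$ and~$z=j_0-n-1$, then~$j<j_0$, and hence~$j+\eta<j_0$.
These are the other two conditions.
\end{proof}

Our main result is the following.

\begin{theo}\label{main-th}
For any~$k\geqslant2$, we have
\begin{gather}
4k-2308\leqslant\cub(T_{k,k})\leqslant4k,\label{right-eq}\\
3k-4\leqslant\cub(T_{k,-k})\leqslant3k.\label{left-eq}
\end{gather}
For any coprime~$p,q\geqslant2$, we have
\begin{equation}\label{knot-eq}
\cub(T_{p,q})>3\sqrt{pq/2}-4.
\end{equation}
\end{theo}

The upper bound in~\eqref{right-eq} is a particular case of Proposition~\ref{upper-prop}, and the one in~\eqref{left-eq}
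is obtained in the next section. The lower bounds are proved in Section~\ref{proof-sec}.

\section{An example}

Put~$\eta=1/(4k)$, and let~$P$ be the following cycle of size three:
\begin{multline*}
(1+\eta,1,1)\xrightarrow{X_1}(0,1,1)\xrightarrow{Y_1}(0,0,1)\xrightarrow{Z_1}(0,0,0)\xrightarrow{X_2}(1,0,0)\to(1,\eta,0)\\
\xrightarrow{Z_2}(1,\eta,2)\to(1+\eta,\eta,2)\xrightarrow{Y_2}(1+\eta,1,2)\xrightarrow{Z_3}(1+\eta,1,1).
\end{multline*}
We claim that the translates~$P_t=P+(t,t,t)$ with~$t=2\eta,4\eta,\ldots,2k\eta$ form a cube diagram.

The coordinates on each axis are distinct, and the unlabeled edges cross nothing. Consider a pair consisting
of a labeled edge of~$P_s$ and a labeled edge of~$P_t$, ordered as in Definition~\ref{cube-def}. For the pairs
$$(X_1,Y_2),\ (X_2,Y_1),\ (X_2,Y_2),\ (Y_1,Z_2),\ (Y_1,Z_3),\ (Z_1,X_1),\ (Z_2,X_1),$$
the required inequality holds for all~$s$ and~$t$. In the pairs
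$$(X_1,Y_1),\ (Y_1,Z_1),\ (Y_2,Z_2),\ (Y_2,Z_3),\ (Z_1,X_2),\ (Z_2,X_2),\ (Z_3,X_1),$$
the edges can cross only if~$s<t$, and then the required inequality follows from~$s+\eta<t$.
In the two remaining pairs, $(Y_2,Z_1)$ and~$(Z_3,X_2)$, the edges never cross.

After the unlabeled edges are shrunk to points, the first projection becomes the union of the boundaries of the squares~$[t,t+1]^2$.
Thus, we have a cube diagram of~$T_{k,-k}$ of size~$3k$.

\section{Proof of Theorem~\ref{main-th}}\label{proof-sec}

\subsection{Preparations}
Let~$u$ and~$v$ be two cycles having no common coordinate on any axis. We do not assume for now that they satisfy
the crossing conditions. Their $a$th projections form a rectangular diagram once the vertical edges are declared to be the overpasses.
Denote by~$\lambda_a$ the linking number of the two components of this diagram. If~$u$ and~$v$ belong to a cube diagram, then
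\begin{equation}\label{equal-eq}
\lambda_1=\lambda_2=\lambda_3=\lk(u,v).
\end{equation}

For~$i\equiv j$, put
$$s_{i,j}=\sgn(v_j-u_i),\qquad D_{i,j}=\tfrac12\bigl(s_{i,j}+s_{i-3,j-3}-s_{i,j-3}-s_{i-3,j}\bigr).$$
The number~$(s_{i,j}-s_{i,j-3})/2$ equals~$\sgn(v_j-v_{j-3})$ if~$u_i$ lies between~$v_{j-3}$ and~$v_j$, and zero otherwise.
Hence, $D_{i,j}\in\{-1,0,1\}$. Note also that, on each axis, every row and every column of the matrix~$(D_{i,j})$ has zero sum.

The next formula is a version of the well-known expression of linking numbers through a count of pairs of vertices,
which underlies the gradings in grid homology~\cite{MOST}.

\begin{lemm}\label{lk-lem}
For each~$a$, we have
$$\lambda_a=-\frac12\sum_{i\equiv j\equiv a}D_{i,j}\,s_{i-2,j-2}=-\frac12\sum_{i\equiv j\equiv a+1}D_{i,j}\,s_{i-1,j-1}.$$
\end{lemm}

\begin{proof}
Let~$i\equiv j\equiv a$. In the $a$th projection, the $i$th edge of~$u$ runs from~$(u_{i-3},u_{i-2})$ to~$(u_i,u_{i-2})$,
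and the $(j+1)$st edge of~$v$ runs from~$(v_j,v_{j-2})$ to~$(v_j,v_{j+1})$. A crossing in which the overpass
points up and the underpass points to the right is negative. Counting the crossings at which~$v$ is the overpass, we get
$$\lambda_a=-\frac14\sum_{i\equiv j\equiv a}(s_{i-3,j}-s_{i,j})(s_{i-2,j+1}-s_{i-2,j-2}).$$
Summation by parts in~$j$ gives the first expression, and summation by parts in~$i$ gives the second one.
\end{proof}

We say that~$u$ and~$v$ are \emph{similar} if they have the same size and~$\sgn(u_j-u_i)=\sgn(v_j-v_i)$ whenever~$i\equiv j$.
Each cycle of a cube diagram will be indexed so that~$u_1$ is its smallest $x$-coordinate. There are then at most~$4$ similarity classes
of cycles of size two, and at most~$2\cdot6\cdot6=72$ classes of cycles of size three.

For similar~$u$ and~$v$, we put
$$e_i=\sgn(u_i-u_{i-3}),\qquad\varepsilon_i=s_{i,i}.$$
An index~$i$ is called \emph{separated} if the interval with ends~$u_{i-3},u_i$ is disjoint from the interval with ends~$v_{i-3},v_i$.
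The definitions immediately give the following.
\begin{align}
&\text{If $i$ is separated:}&&s_{i-3,i}=s_{i,i-3}=\varepsilon_{i-3}=\varepsilon_i,&&D_{i,i}=0.\label{sep-eq}\\
&\text{Otherwise:}&&s_{i-3,i}=-s_{i,i-3}=e_i,&&D_{i,i}=\tfrac12(\varepsilon_{i-3}+\varepsilon_i).\label{nonsep-eq}
\end{align}

\subsection{Cycles of size two}

\begin{lemm}\label{two-lem}
Let~$u$ and~$v$ be distinct cycles of size two in a cube diagram. Then~$\lk(u,v)\leqslant0$. If~$u$ and~$v$ are similar, then~$\lk(u,v)=0$.
\end{lemm}

\begin{proof}
On the $a$th axis, the matrix~$(D_{i,j})$ has the form~$d_a\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.
Lemma~\ref{lk-lem} gives~$\lambda_a=-d_ad_{a+1}$. By~\eqref{equal-eq}, we have~$\lk(u,v)^3=-(d_1d_2d_3)^2$, which proves the first claim.

Suppose that~$u$ and~$v$ are similar and~$\lk(u,v)\ne0$. Then all~$d_a$ are non-zero. By~\eqref{sep-eq} and~\eqref{nonsep-eq},
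no index is separated, and~$\varepsilon_{i+3}=\varepsilon_i$ for all~$i$. We also have~$e_{i+3}=-e_i$.
The product of the numbers~$\varepsilon_j\varepsilon_{j+1}e_je_{j+1}$ over~$j=1,2,3$ is therefore~$\varepsilon_1\varepsilon_4e_1e_4=-1$.
So, for some~$j$, we have
$$\varepsilon_j\varepsilon_{j+1}=-e_je_{j+1}=e_{j+3}e_{j+1}.$$
This equality is preserved when~$j$ is replaced by~$j+3$, so we may assume that~$e_{j+2}=1$.
Exchanging~$u$ with~$v$ if necessary, we may also assume that~$\varepsilon_j=e_{j+3}$ and~$\varepsilon_{j+1}=e_{j+1}$.

By~\eqref{nonsep-eq}, the coordinate~$v_j$ then lies between~$u_j$ and~$u_{j+3}$, and~$u_{j+1}$ lies between~$v_{j-2}$ and~$v_{j+1}$.
This means that the $(j+3)$rd edge of~$u$ crosses the $(j+1)$st edge of~$v$. The crossing condition for them reads~$u_{j+2}<v_{j-1}$.
However, \eqref{nonsep-eq} gives~$s_{j+2,j-1}=-e_{j+2}=-1$, a contradiction.
\end{proof}

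Any two components of~$T_{k,-k}$ have non-zero linking number. Hence, a cube diagram of this link has at most four cycles of size two,
which proves the lower bound in~\eqref{left-eq}.

\subsection{Cycles of size three}

\begin{lemm}\label{three-lem}
Let~$u$ and~$v$ be distinct similar cycles of size three in a cube diagram. Suppose that there is at most one separated index on each axis.
Then~$\lk(u,v)\ne1$.
\end{lemm}

\begin{proof}
The indices are now taken modulo nine. Call an axis \emph{regular} if it has no separated index. Put
$$o_a=\sum_{i\equiv a}e_i\in\{-1,1\},\qquad E_a=\sum_{i\equiv a}\varepsilon_{i-2}(\varepsilon_{i-3}+\varepsilon_i).$$
The six indices belonging to the axes~$a$ and~$a+1$ are cyclically ordered, and~$E_a$ is the sum of the products~$\varepsilon_i\varepsilon_j$
over the six pairs of neighbors.

If the $a$th axis is regular, then~\eqref{nonsep-eq} gives, for~$i\equiv a$,
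$$D_{i,i}=\tfrac12(\varepsilon_{i-3}+\varepsilon_i),\qquad D_{i,i+3}=\tfrac12(o_a-\varepsilon_i),\qquad D_{i+3,i}=\tfrac12(-o_a-\varepsilon_i).$$
If the next axis is also regular, then~$s_{i-2,i+1}=-s_{i+1,i-2}=e_{i+1}$. So, by Lemma~\ref{lk-lem},
\begin{equation}\label{reg-eq}
\lambda_a=-\tfrac14E_a-\tfrac12o_ao_{a+1}\quad\text{if the axes $a$ and $a+1$ are regular}.
\end{equation}

Assume that~$\lk(u,v)=1$, so that~$\lambda_1=\lambda_2=\lambda_3=1$. There are two cases.

\medskip\noindent\emph{Case 1}: all three axes are regular.
By~\eqref{reg-eq}, each of~$E_1,E_2,E_3$ is negative. Two of the three signs~$o_1,o_2,o_3$ coincide, say, $o_a=o_{a+1}$.
Then~$E_a=-6$, which means that~$\varepsilon_i$ takes a constant value on the axis~$a$ and the opposite value on the axis~$a+1$.
This implies~$E_{a+1}+E_{a+2}=0$, a contradiction.

\medskip\noindent\emph{Case 2}: there is a separated index~$i$.
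Let~$a$ be its axis. The coordinate~$u_{i+3}$ does not lie between~$u_{i-3}$ and~$u_i$, since otherwise all three indices on this axis would be separated.
It now follows from~\eqref{sep-eq} and~\eqref{nonsep-eq} that the rows of the matrix~$(s_{j,l})$ numbered~$i-3$ and~$i$ coincide, and so do the
respective columns. Hence, the $i$th row and the $i$th column of~$(D_{j,l})$ vanish, and
$$D_{i+3,i+3}=D_{i-3,i-3}=-D_{i+3,i-3}=-D_{i-3,i+3}=d,\quad\text{where }d=\tfrac12(\varepsilon_i+\varepsilon_{i+3}).$$
The two expressions in Lemma~\ref{lk-lem} give
$$1=\lambda_a=-d\,D_{i-5,i-5},\qquad1=\lambda_{a-1}=-d\,D_{i-4,i-4}.$$
Using~\eqref{sep-eq} and~\eqref{nonsep-eq} again, we see that~$d=\pm1$, that~$\varepsilon_j=d$ for all~$j\equiv a$, and
that~$\varepsilon_j=-d$ for all other~$j$ with the possible exception of~$i-2$ and~$i-1$. In particular, the value~$-d$ occurs
at least twice on each of the other two axes.

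If one of these two axes had a separated index, then, by the same argument, $\varepsilon_j$ would be constant on it, hence equal to~$-d$,
and the value~$d$ would occur at least twice on the third axis. This is impossible, so the axes~$a+1$ and~$a+2$ are regular.
Among their six indices, $i-2$ and~$i-1$ are neighbors. Therefore, at most two of the six products in~$E_{a+1}$ are negative,
and~$E_{a+1}\geqslant2$. Now~\eqref{reg-eq} gives~$\lambda_{a+1}\leqslant0$, a contradiction.
\end{proof}

\begin{lemm}\label{ramsey-lem}
A cube diagram cannot contain~$17$ similar cycles of size three with all pairwise linking numbers equal to~$1$.
\end{lemm}

\begin{proof}
Suppose that it does. By Lemma~\ref{three-lem}, every pair of these cycles has an axis with at least two separated indices.
Color the pair by such an axis. Any three-coloring of the edges of the complete graph on~$17$ vertices has a monochromatic triangle~\cite{GG}.
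Let~$l_r<m_r<h_r$, $r=1,2,3$, be the coordinates of the three cycles of this triangle on the respective axis, numbered so that~$m_1<m_2<m_3$.

For each two of these cycles, the intervals~$[l_r,m_r]$ are disjoint, and so are the intervals~$[m_r,h_r]$. Indeed, if either pair
overlapped, then the intervals~$[l_r,h_r]$ would overlap, too, and at most one index would be separated.
It follows that~$h_1<m_2<l_3$. Thus, the first and the third cycles lie on opposite sides of a plane, and their linking number is zero,
a contradiction.
\end{proof}

Now take a cube diagram of~$T_{k,k}$, and fix an orientation of this link for which all linking numbers are equal to~$1$.
Divide the cycles into two groups according to whether or not their own orientation agrees with the fixed one.
Within each group, all linking numbers are equal to~$1$. By Lemmas~\ref{two-lem} and~\ref{ramsey-lem}, each group contains
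at most one cycle of size two and at most~$16\cdot72=1152$ cycles of size three. So, the size of the diagram is at least
$4k-2(2+1152)=4k-2308$, which proves~\eqref{right-eq}.

\subsection{Torus knots}

\begin{lemm}\label{tb-lem}
Let~$R_1,R_2,R_3$ be the three projections of a cycle of size~$n$, viewed as rectangular diagrams. Then
$$\tb(R_1)+\tb(R_2)+\tb(R_3)\leqslant\tfrac23n^2+\tfrac32n.$$
\end{lemm}

\begin{proof}
Denote the cycle by~$u$. We may assume that its coordinates on each axis are~$1,\ldots,n$. Put~$v_i=u_i+1/2$, so that~$\lambda_a=\tb(R_a)$.
For~$i\equiv j$, put
$$c_{i,j}=s_{i,j}-\frac{2(u_j-u_i)}n=1-\frac{2r}n,$$
where~$r\in\{0,\ldots,n-1\}$ is the residue of~$u_j-u_i$ modulo~$n$. There are~$3n^2$ pairs~$(i,j)$, and each value of~$r$ occurs for~$3n$ of them.

The difference~$c_{i,j}-s_{i,j}$ is the sum of a function of~$i$ and a function of~$j$. So, we may replace~$s$ by~$c$ in the definition of~$D_{i,j}$,
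and also in Lemma~\ref{lk-lem}, since the rows and columns of~$(D_{i,j})$ have zero sums. Adding up the six equalities of that lemma, we get
\begin{equation}\label{sum-eq}
4(\lambda_1+\lambda_2+\lambda_3)=-\sum_{i\equiv j}D_{i,j}(c_{i-1,j-1}+c_{i-2,j-2}).
\end{equation}
We have~$c_{i,j}+c_{i-3,j-3}=2D_{i,j}+c_{i,j-3}+c_{i-3,j}$, and all the numbers~$c_{i,j}$ lie in~$[-1,1]$. Hence,
$$D_{i,j}(c_{i,j}+c_{i-3,j-3})\geqslant0.$$

For~$t\in(0,1)$, put~$b_{i,j}=\sgn c_{i,j}$ if~$|c_{i,j}|>t$, and~$b_{i,j}=0$ otherwise. This is an odd non-decreasing function of~$c_{i,j}$,
so we also have
\begin{equation}\label{sign-eq}
D_{i,j}(b_{i,j}+b_{i-3,j-3})\geqslant0.
\end{equation}
The right hand side of~\eqref{sum-eq} is equal to~$\int_0^1G(t)\,dt$, where
$$G(t)=\sum_{i\equiv j}g_{i,j},\qquad g_{i,j}=-D_{i,j}(b_{i-1,j-1}+b_{i-2,j-2}).$$
We estimate~$G(t)$ in two ways. First, at most~$(1-t)n+1$ values of~$r$ satisfy the inequality~$|1-2r/n|>t$. Therefore,
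$$G(t)\leqslant2\sum_{i\equiv j}|b_{i,j}|\leqslant6(1-t)n^2+6n.$$

Second, we claim that
\begin{equation}\label{four-eq}
g_{i-1,j-1}+g_{i,j}+g_{i+1,j+1}\leqslant4.
\end{equation}
Each summand is at most~$2$, so we may assume that~$g_{i,j}>0$. Write~$\beta_l$ for~$-D_{i,j}\,b_{i-l,j-l}$, $l=0,1,2,3$.
Then~$\beta_1+\beta_2=g_{i,j}>0$, and~\eqref{sign-eq} gives~$\beta_0+\beta_3\leqslant0$. The left hand side of~\eqref{four-eq} is at most
$$|\beta_3+\beta_2|+(\beta_2+\beta_1)+|\beta_1+\beta_0|.$$
If~$\beta_1=\beta_2=1$, this equals~$4+\beta_0+\beta_3\leqslant4$. Otherwise, one of~$\beta_1,\beta_2$ is zero, and
the expression is at most~$2+1+1$. This proves~\eqref{four-eq}. Summing it over all~$3n^2$ pairs gives~$G(t)\leqslant4n^2$.

Thus,
$$4(\lambda_1+\lambda_2+\lambda_3)\leqslant\int_0^{1/3}4n^2\,dt+\int_{1/3}^1\bigl(6(1-t)n^2+6n\bigr)\,dt\leqslant\frac83n^2+6n,$$
and the lemma follows.
\end{proof}

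Suppose that the knot~$T_{p,q}$ has a cube diagram of size~$n$. All three projections represent~$T_{p,q}$, so~\eqref{tb-eq} and Lemma~\ref{tb-lem} give
$$pq\leqslant\frac29n^2+\frac32n<\frac29(n+4)^2.$$
This implies~\eqref{knot-eq} and finishes the proof of Theorem~\ref{main-th}.

\section{Concluding remarks}

Together with the values of the arc index recalled in Section~1, Proposition~\ref{upper-prop} and Theorem~\ref{main-th}
give the following comparison of the two invariants.

\begin{coro}
The least upper bound of~$\cub(L)/\alpha(L)$ over all links~$L$ is equal to~$2$. The cube numbers of a link and its mirror image
can differ by an arbitrarily large amount. For the knots~$K=T_{p,p+1}$, $p\geqslant2$, we have
$$\cub(K)>1.06\,\alpha(K)-5.$$
\end{coro}

One can also define the cube number of an oriented link by requiring that the orientations of the cycles agree with the given ones.
The construction in Proposition~\ref{upper-prop} respects any orientation, and our lower bounds hold for all orientations.
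So, the optimal ratio is equal to~$2$ in this setting as well.

For knots, we have shown only that~$\limsup\cub(K)/\alpha(K)$, as~$\alpha(K)\to\infty$, lies between~$3/(2\sqrt2)$ and~$2$.
We have no reason to think that the coefficient~$2/3$ in Lemma~\ref{tb-lem} is optimal. Its proof makes no use of the crossing conditions, and
any improvement of it would raise the lower bound.

\end{document}
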